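\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}
\title[Super rough models at small times]{Super rough Gaussian stochastic volatility models: Small-time large deviations and universality}
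\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The volatility process of a super rough Gaussian model is known to admit no small-time large deviation principle in the space of continuous functions. We prove that the log-price satisfies one nevertheless. Its rate function does not depend on the slowly varying part of the kernel, and it determines the short-maturity smile at Hurst index zero. For smooth positive volatility functions, we also determine option prices up to polynomial factors, uniformly in the roughness and with no non-degeneracy or moment assumptions. In the rough Bergomi model this gives a smile formula that is uniform in the Hurst index, and in which the correlation is replaced by a smaller effective correlation.
\end{abstract}

\maketitle

\section{Introduction}\label{S:I}
This paper concerns the small-time behavior of Gaussian stochastic volatility models whose Hurst index is equal to zero or tends to zero. We prove sample path large deviation principles (LDPs) for the log-price, and we find the asymptotic behavior of option prices and of the implied volatility.

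Let $W$ and $B$ be independent standard Brownian motions, with their augmented filtration $\{\mathcal F_t\}$. Fix $\rho\in(-1,1)$ and put $\bar\rho=\sqrt{1-\rho^2}$. The interest rate is zero, and the asset price solves
\begin{equation}\label{E:model}
dS_t=S_t\,\sigma(t,\widehat B_t)(\bar\rho\,dW_t+\rho\,dB_t),\quad S_0=1,\qquad \widehat B_t=\int_0^t\tau(t-s)\,dB_s .
\end{equation}
We write $X=\log S$. In a rough model, $\tau(s)$ behaves like $s^{H-1/2}$ with $0<H<\frac12$. Estimates of $H$ from market data are often close to zero (see the discussion in \cite{BHP}). Models with $H=0$ were introduced by Gulisashvili \cite{G}, who called them super rough, and were developed by Bayer, Harang, and Pigato \cite{BHP}. In their examples,
$$
\tau(s)=s^{-1/2}\ell(s),
$$
where $\ell$ is slowly varying, for instance a negative power of $\log(1/s)$.

For $H>0$, the short-maturity smile is described by the LDP of Forde and Zhang \cite{FZ} (see also \cite{G1}). It is obtained from a small-noise LDP by self-similarity. A small-noise LDP for super rough models is the main result of \cite{G}. These models are not self-similar, so that result says nothing about short maturities. Giorgio, Pacchiarotti, and Pigato \cite{GPP} removed the self-similarity assumption for $H>0$, but had to exclude $H=0$. The obstruction is a theorem of Baldi and Pacchiarotti \cite{BP}, according to which the super rough process $\widehat B$ has no small-time LDP in $C[0,1]$ at any speed. The precise asymptotics of Friz, Gassiat, and Pigato \cite{FGP} also require $H>0$. At $H=0$, the paper \cite{BHP} gives the at-the-money skew for small volatility of volatility. As far as we know, the small-time large deviations and the corresponding smile at $H=0$ have not been determined before.

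We show that the obstruction does not affect the price. As $T\to0$, the process $t\mapsto\ell(T)T^{-1/2}X_{Tt}$ satisfies a sample path LDP with speed $\ell(T)^{-2}$ (Theorem \ref{T:super}). The rate function of its terminal value is
\begin{equation}\label{E:I0}
I_0(x)=\inf_{h\in L^2[0,1]}\left[\frac12\int_0^1h^2dt+\frac{\big(x-\rho\int_0^1\sigma(0,K_0h)h\,dt\big)^2}{2\bar\rho^2\int_0^1\sigma(0,K_0h)^2dt}\right],
\quad K_0h(t)=\int_0^t\frac{h(s)\,ds}{\sqrt{t-s}} .
\end{equation}
The implied volatility at log-strike $x\sqrt T/\ell(T)$ converges to $|x|/\sqrt{2I_0(x)}$. This limit is universal, in the sense that it does not depend on $\ell$. The kernel of $K_0$ is not square-integrable, so \eqref{E:I0} is not of the form covered by the small-noise theory. Also, the speed is of larger order than the reciprocal of the variance of $\widehat B_T$. The volatility function only has to be continuous and of growth $e^{o(y^2)}$, and this growth condition is sharp (Proposition \ref{P:sharp}).

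Theorem \ref{T:super} is a special case of our first main result, Theorem \ref{T:main}. In that theorem the volatility process need not be small. It may oscillate rapidly with a non-vanishing variance, and the rate function then involves Gaussian averages of $\sigma$ and $\sigma^2$. This is what happens in the super rough Stein--Stein models of \cite{G}, and in the rough Bergomi model of \cite{BFG} as $H\to0$. In the latter model, with volatility of variance $2c$, the correlation $\rho$ gets replaced by $\rho\exp\{-c^2T^{2H}/2\}$. In particular, the Forde--Zhang limit is not uniform in $H$.

The second main result, Theorem \ref{T:bounds}, is non-asymptotic. For smooth positive $\sigma$, the averaged rate function gives tail and hitting probabilities up to a power of the speed, with constants that do not depend on the roughness of the kernel. Minimizers are not assumed to be unique or non-degenerate. This addresses the question at the end of Section 5 of \cite{G} about the exponential factors that follow the leading one in a super rough model (see Corollary \ref{C:super} and Remark \ref{R:noise}). We do not identify the polynomial factor itself, which is done in \cite{FGP} for fixed $H>0$ under a non-degeneracy condition.

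Our call price formulas do not require $S$ to be a martingale or to have a moment of order greater than one, as is assumed in \cite{FGP,GPP}. In the rough Bergomi model, these two properties hold together only if $\rho<0$ (see \cite{Ga,BJ}).

The proofs use several known ideas. The main tool is the variational formula of Bou\'e and Dupuis \cite{BD}, which was applied to Volterra systems with $H>0$ in \cite{JP}. Controls that depend on a fast variable come from the theory of multiscale diffusions \cite{DS}; see \cite{FFK} for large deviations under fast mean-reverting volatility. Splitting a control into an explicit irregular part and a remainder is a device of \cite{BG}, and covering arguments of the kind used for Theorem \ref{T:bounds} are familiar from \cite{CD}. The exponential case of \eqref{E:I0} is analogous to the semiclassical limit of Liouville theory \cite{LRV}. The flattening of the rough Bergomi skew as $H\to0$ was found in \cite{FFGS}, at the level of weak limits and moments.

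The paper is organized as follows. Section \ref{S:norm} introduces normalized models and their rate functions. In Section \ref{S:super}, we bring the models of interest to normalized form. Section \ref{S:ldp} contains the main theorems and their first consequences, and Section \ref{S:app} deals with option prices and the implied volatility. The main theorems are proved in Section \ref{S:proof}, which does not use the consequences derived from them.

\section{Normalized Gaussian Stochastic Volatility Models}\label{S:norm}
We write $\|\cdot\|_q$ for the norm of $L^q=L^q[0,1]$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2$. The symbol $\int f$ means $\int_0^1f(t)\,dt$, and a prime denotes the derivative in the space variable $y$. The space of continuous functions on $[0,1]$ vanishing at zero is denoted by $\mathbb C_0$.

Fix a number $A\ge1$, as large as we please. Let $\cK$ be the set of all nonincreasing functions $k$ on $(0,1]$ with $0\le k(s)\le As^{-1/2}$. For $k\in\cK$, put
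$$
Kh(t)=\int_0^tk(t-s)h(s)\,ds,
$$
and let $K^*$ be the adjoint operator. The kernel $k_0(s)=s^{-1/2}$ belongs to $\cK$.

\begin{definition}\label{D:norm}
A normalized model is a quadruple $(\gamma,\delta,k,\sigma)$, where $0<\gamma\le\frac12$, $0<\delta\le A$, $k\in\cK$, $\gamma^2\|k\|^2\le A$, and $\sigma:[0,1]\times\R\to[0,\infty)$ is a Borel function that is continuous in $y$. Its volatility process and asset price are given on $[0,1]$ by
$$
Z_t=\gamma\int_0^tk(t-s)\,dB_s,\qquad dS_t=\delta S_t\,\sigma(t,Z_t)(\bar\rho\,dW_t+\rho\,dB_t),\quad S_0=1 .
$$
Its variance function is $\nu(t)=\E Z_t^2\le A$.
\end{definition}

We take a progressively measurable version of $Z$; continuity of its paths is never needed. Set
$$
N_t=\gamma\int_0^t\sigma(s,Z_s)(\bar\rho\,dW_s+\rho\,dB_s),\qquad V_t=\int_0^t\sigma(s,Z_s)^2ds .
$$
The scaled log-price is
\begin{equation}\label{E:Y}
Y_t=\frac\gamma\delta\log S_t=N_t-\frac{\gamma\delta}2V_t .
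\end{equation}
We use the following two conditions on the volatility function. The second implies the first.

\medskip\noindent
\underline{Assumption G:} For every $\epsilon>0$ there is $C_\epsilon$ such that $\sigma(t,y)\le C_\epsilon e^{\epsilon y^2}$ for all $t$ and $y$.

\medskip\noindent
\underline{Assumption S:} The function $\sigma$ is twice continuously differentiable in $y$, and
$$
\sigma(t,y)\ge A^{-1}e^{-A|y|},\qquad \sigma(t,y)+|\sigma'(t,y)|+|\sigma''(t,y)|\le Ae^{A|y|}.
$$

The letter $C$ denotes constants that may change from line to line. They may depend on $A$, $\rho$, the numbers $C_\epsilon$, and the exponents and bounds named in the statement at hand. They never depend on $\gamma$, $\delta$, or $k$.

\begin{definition}\label{D:rate}
Let $k\in\cK$, let $\nu:[0,1]\to[0,A]$ be a Borel function, and let $\sigma$ satisfy Assumption G. With $\fn$ a standard normal variable, put
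$$
m_j(t,y)=\E\big[\sigma(t,y+\sqrt{\nu(t)}\,\fn)^j\big],\quad j=1,2,\qquad \sd=m_2-\rho^2m_1^2 .
$$
For $h,l\in L^2$, set
$$
g_{h,l}(t)=\int_0^t\Big[\rho\,m_1(s,Kh(s))h(s)+\sqrt{\sd(s,Kh(s))}\,l(s)\Big]ds .
$$
The rate functions of the triple $(k,\nu,\sigma)$ are
$$
Q(g)=\inf\big\{\tfrac12\|h\|^2+\tfrac12\|l\|^2:\ g_{h,l}=g\big\},\qquad I(x)=\inf\{Q(g):g(1)=x\},
$$
where $g\in\mathbb C_0$, $x\in\R$, and $\inf\emptyset=\infty$.
\end{definition}

The integrals exist by Lemma \ref{L:K} below. Note that $\sd\ge\bar\rho^2m_2$. Minimizing over $l$, we get for $x\ne0$
\begin{equation}\label{E:F}
I(x)=\inf_{h\in L^2}F(x,h),\qquad F(x,h)=\frac12\|h\|^2+\frac{\big(x-\rho\int m_1(\cdot,Kh)h\big)^2}{2\int\sd(\cdot,Kh)},
\end{equation}
where $F=\infty$ if the denominator vanishes.

\begin{remark}
If $\nu=0$, then $m_1=\sigma$ and $\sqrt{\sd}=\bar\rho\sigma$, and $Q$ has the same form as the rate function in \cite{G}. The general formula can be understood as follows. Split $\rho\sigma\,dB$ into $\rho m_1dB$ and $\rho(\sigma-m_1)dB$. The second integrand oscillates rapidly, so this term acts as an independent noise with variance rate $\rho^2(m_2-m_1^2)$. Adding the rate $\bar\rho^2m_2$ that comes from $W$ gives $\sd$.
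\end{remark}

\section{Super Rough Models at Small Times}\label{S:super}
The kernels with Hurst index zero that we consider are as follows.

\medskip\noindent
\underline{Assumption L:} The kernel has the form $\tau(s)=s^{-1/2}\ell(s)$, where $\ell$ is slowly varying at zero. On some interval $(0,T_0]$, the function $\ell$ is positive and nondecreasing, and $\tau$ is nonincreasing and square-integrable.

\medskip
The logarithmic Brownian motion of \cite{MV}, used in \cite{G}, corresponds to $\ell(s)=\sqrt\beta\,(\log\frac1s)^{-(\beta+1)/2}$. It satisfies Assumption L for every $\beta>0$, including the values $\beta\le1$ for which Fernique's continuity condition fails. The log-modulated kernels of \cite{BHP} with $H=0$ also satisfy Assumption L.

Under Assumption L, put
$$
\eta(T)^2=\int_0^T\tau(s)^2ds,\qquad k_T(s)=s^{-1/2}\,\frac{\ell(Ts)}{\ell(T)},\quad 0<s\le1 .
$$
Then $k_T\in\cK$, and $k_T\to k_0$ pointwise as $T\to0$. By Fatou's lemma, $\eta(T)/\ell(T)=\|k_T\|\to\infty$. Since $\eta(T)\to0$, we also have $\ell(T)\to0$.

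Replace $(W_t,B_t)$ by the Brownian motion $T^{-1/2}(W_{Tt},B_{Tt})$. This turns the model \eqref{E:model} on $[0,T]$ into a normalized model in each of the following cases, as soon as $\gamma$ is small.

\medskip\noindent
(a) \emph{General super rough models.} Under Assumption L, take
$$
\gamma=\ell(T),\quad\delta=\sqrt T,\quad k=k_T,
$$
and the volatility function $(t,y)\mapsto\sigma(Tt,y)$. Then $\nu(t)=\eta(Tt)^2$. The first special class of \cite{G}, with $\sigma(t,y)=\exp\{cy-\frac12c^2\eta(t)^2\}$, satisfies Assumption S. So does the super rough Bergomi model of \cite{BHP}, if its forward variance curve is bounded and bounded away from zero.

\medskip\noindent
(b) \emph{Super rough Stein--Stein models.} In the second special class of \cite{G}, $\sigma(t,y)=c|y|$ with $c>0$. The initial volatility is zero, and the natural normalization is
$$
\gamma=\ell(T)/\eta(T),\quad\delta=c\,\eta(T)\sqrt T,\quad k=k_T,
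$$
with the volatility function $|y|$. Here $\nu(1)=1$ for all $T$.

\medskip\noindent
(c) \emph{The rough Bergomi model.} Let $\tau(s)=c\sqrt{2H}s^{H-1/2}$ and $\sigma(t,y)=\sigma_0\exp\{y-c^2t^{2H}\}$, where $c,\sigma_0>0$ are fixed, $0<H\le\frac12$, and $0<T\le1$. Take
$$
\gamma=c\sqrt{2H}\,T^H,\quad\delta=\sigma_0\sqrt T,\quad k(s)=s^{H-1/2},
$$
and the volatility function $e^{y-\nu(t)}$, where $\nu(t)=c^2(Tt)^{2H}$. Assumption S holds with $A$ independent of $H$ and $T$, and
\begin{equation}\label{E:berg}
\rho\,m_1(t,y)=\varrho(t)e^y,\qquad\sd(t,y)=(1-\varrho(t)^2)e^{2y},\qquad\varrho(t)=\rho\,e^{-c^2(Tt)^{2H}/2}.
\end{equation}
The parameter $\gamma$ is small if either $T$ or $H$ is small.

\section{Large Deviation Principles and Uniform Estimates}\label{S:ldp}
The following two theorems are our main results.

\begin{theorem}\label{T:main}
Let $(\gamma_n,\delta_n,k_n,\sigma_n)$ be normalized models satisfying Assumption G with the same constants. Suppose that $\gamma_n\to0$, that $k_n\to k\in\cK$ almost everywhere, that $\gamma_n^2\|k_n\|^2$ converges to a number $\nu$, and that $\sigma_n(t,\cdot)\to\sigma(t,\cdot)$ locally uniformly for almost every $t$. Let $Q$ be the rate function of $(k,\nu,\sigma)$. Then $Q$ has compact level sets, and for every Borel set $\mathcal A\subset\mathbb C_0$,
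$$
-\inf_{\mathcal A^\circ}Q\le\liminf_{n\to\infty}\gamma_n^2\log\PP(Y^n\in\mathcal A)\le\limsup_{n\to\infty}\gamma_n^2\log\PP(Y^n\in\mathcal A)\le-\inf_{\overline{\mathcal A}}Q .
$$
The same LDP holds for the martingales $N^n$.
\end{theorem}

\begin{theorem}\label{T:bounds}
There is a constant $C=C(A,\rho)$ with the following property. Let $(\gamma,\delta,k,\sigma)$ be a normalized model satisfying Assumption S, let $\nu$ be its variance function, and let $I$ be the rate function of $(k,\nu,\sigma)$. Then, for $0<|x|\le A$,
$$
\gamma^{C}e^{-I(x)/\gamma^2}\le\PP(N_1/x\ge1)\le\PP(N_t=x\text{ for some }t\le1)\le\gamma^{-C}e^{-I(x)/\gamma^2}.
$$
\end{theorem}

The proofs are given in Section \ref{S:proof}, and we outline them here. A control $v$ of bounded energy changes $Z$ into $Z+Kv$. Neither term is uniformly bounded. However, $Kv$ ranges over a compact set of exponentially square-integrable functions, and averages of functions of $Z$ over time fluctuate only at order $\gamma$. The best control is therefore not deterministic. It is the sum of a deterministic function and a multiple of the oscillating volatility, and this produces the averages in $Q$.

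For Theorem \ref{T:bounds}, we fix finitely many coordinates of the noise to within $\gamma^2$, at a cost polynomial in $1/\gamma$. In the remaining directions, the energy dominates all second-order terms. The errors of order $\gamma$ have means of order $\gamma^2$, and only their means enter the variational formula.

\begin{theorem}\label{T:super}
Suppose that $\tau$ satisfies Assumption L, and that $\sigma\ge0$ is continuous and satisfies Assumption G. Then, as $T\to0$, the processes $t\mapsto\ell(T)T^{-1/2}X_{Tt}$ satisfy the LDP in $\mathbb C_0$ with speed $\ell(T)^{-2}$ and good rate function
$$
Q_0(g)=\inf\Big\{\tfrac12\|h\|^2+\tfrac12\|l\|^2:\ g=\int_0^{\cdot}\sigma(0,K_0h)(\rho h+\bar\rho l)\,ds\Big\}.
$$
\end{theorem}

\begin{theorem}\label{T:stein}
Suppose that $\tau$ satisfies Assumption L and that $\sigma(t,y)=c|y|$. Then, as $T\to0$, the processes $t\mapsto\ell(T)X_{Tt}/(c\,\eta(T)^2\sqrt T)$ satisfy the LDP in $\mathbb C_0$ with speed $\eta(T)^2/\ell(T)^2$. The good rate function is the one in Definition \ref{D:rate} with $K=K_0$, $m_1(y)=\E|y+\fn|$, and $m_2(y)=1+y^2$.
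\end{theorem}

\emph{Derivation of Theorems \ref{T:super} and \ref{T:stein} from Theorem \ref{T:main}.} Take any sequence $T_n\to0$ and use the normalizations (a) and (b) of Section \ref{S:super}. The limiting triples are $(k_0,0,\sigma(0,\cdot))$ and $(k_0,1,|\cdot|)$, respectively.

\medskip
For the logarithmic Brownian motion, the speed in Theorem \ref{T:super} is $\beta^{-1}(\log\frac1T)^{\beta+1}$. The speed in Theorem \ref{T:stein} is $\beta^{-1}\log\frac1T$, so the probabilities there decay like powers of $T$.

We next describe the universal rate function of lognormal models. Let $J_\rho$ be the function \eqref{E:I0} for $\sigma(0,y)=e^y$. For $\sigma(0,y)=\sigma_0e^{cy}$, the substitution $h\mapsto h/c$ gives $I_0(x)=c^{-2}J_\rho(cx/\sigma_0)$. The first formula below is the case $H=0$ of an expansion in \cite{BFGHS}.

\begin{proposition}\label{P:J}
We have $J_\rho(x)=\frac12x^2-\frac43\rho x^3+O(x^4)$ as $x\to0$, and $J_\rho(x)\sim\log|x|$ as $|x|\to\infty$.
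\end{proposition}

\emph{Proof.} Put $h=x\phi$ in \eqref{E:F}. Comparison with $h=0$ shows that only the ball $\|\phi\|\le1/\bar\rho$ matters. By Lemma \ref{L:K}, on this ball $F(x,x\phi)=x^2P_2(\phi)+x^3P_3(\phi)+O(x^4)$, where, with $b=1-\rho\int\phi$,
$$
P_2(\phi)=\frac{\|\phi\|^2}2+\frac{b^2}{2\bar\rho^2},\qquad P_3(\phi)=-\frac{\rho b\langle K_0\phi,\phi\rangle+b^2\int K_0\phi}{\bar\rho^2}.
$$
We have $P_2(\phi)\ge\frac12+\frac12\|\phi-\rho\|^2$, with equality at the constant function $\rho$. The functional $P_3$ is Lipschitz on the ball, and $P_3(\rho)=-\frac43\rho$. The first formula follows.

Let $\alpha<1$. Lemma \ref{L:K}(ii) with $A=1$ and the inequality $2y\le\alpha y^2/\|h\|^2+\|h\|^2/\alpha$ give $\int e^{2K_0h}\le Ce^{\|h\|^2/\alpha}$. Applying the Cauchy--Schwarz inequality to $x=g_{h,l}(1)$, we get $x^2\le CJ_\rho(x)e^{2J_\rho(x)/\alpha}$. Hence $\liminf J_\rho(x)/\log|x|\ge1$.

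For the opposite bound, let $|x|>1$, $\epsilon=x^{-2}$, and $h_\epsilon(s)=(1-s)^{-1/2}\one_{\{s\le1-\epsilon\}}$. Then
\begin{equation}\label{E:bubble}
\|h_\epsilon\|^2=\log(1/\epsilon),\qquad K_0h_\epsilon\ge\log(1/\epsilon)\quad\text{on }[1-\epsilon,1].
\end{equation}
For $t\le1-\epsilon$ we have $K_0h_\epsilon(t)=\log\frac{(1+\sqrt t)^2}{1-t}\le\log\frac4{1-t}$. Therefore $\int e^{2K_0h_\epsilon}\ge x^2$ and $0\le\int e^{K_0h_\epsilon}h_\epsilon\le8|x|$. It follows that $F(x,h_\epsilon)\le\log|x|+81/(2\bar\rho^2)$, which proves Proposition \ref{P:J}.

\medskip
The small-noise LDP of \cite{G} needs no growth condition. At small times, Assumption G cannot be relaxed to a bound with one fixed $\epsilon$.

\begin{proposition}\label{P:sharp}
Let Assumption L hold, let $\rho=0$, and let $\sigma(t,y)=e^{cy^2}$ with $c>0$. Then $\ell(T)T^{-1/2}X_T$ does not satisfy an LDP with speed $\ell(T)^{-2}$ and a good rate function.
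\end{proposition}

\emph{Proof.} Let $x>1$ and $\epsilon=x^{-2}$. Given $B$, the variable $X_T$ is normal with mean $-V/2$ and variance $V=\int_0^T\sigma(t,\widehat B_t)^2dt$. The conditional probability that it lies below a given negative number increases with $V$. So we obtain a lower bound by replacing $\sigma$ with $\min(\sigma,1/\epsilon)$, to which Theorem \ref{T:super} applies.

Take $h=h_\epsilon/\sqrt{c\log(1/\epsilon)}$. By \eqref{E:bubble}, $\|h\|^2=1/c$, and the truncated volatility along $K_0h$ equals $1/\epsilon$ on $[1-\epsilon,1]$. Hence
$$
\liminf_{T\to0}\ell(T)^2\log\PP\big(\ell(T)T^{-1/2}X_T<-x\big)\ge-F(-2x,h)\ge-\frac1{2c}-2 .
$$
Under an LDP with a good rate function, the left-hand side would tend to $-\infty$ as $x\to\infty$. Proposition \ref{P:sharp} is proved.

\section{Applications}\label{S:app}
Consider a normalized model. For $x\ne0$, let $\kappa=x\delta/\gamma$, and let $P(x)$ be the price of the out-of-the-money option with log-strike $\kappa$:
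$$
P(x)=\E(S_1-e^\kappa)^+\quad\text{if }x>0,\qquad P(x)=\E(e^\kappa-S_1)^+\quad\text{if }x<0 .
$$
Let $\Sigma(x)$ be the constant volatility function that gives the same price. If the model comes from \eqref{E:model} by scaling, then the Black--Scholes implied volatility is $\sigma_{\rm imp}(T,\kappa)=\delta\Sigma(x)/\sqrt T$. The binary option and the binary knock-in option at the level $e^\kappa$ have the prices
$$
P_{\rm bin}(x)=\PP(Y_1/x\ge1),\qquad P_{\rm in}(x)=\PP(Y_t=x\text{ for some }t\le1).
$$

\begin{theorem}\label{T:prices}
(i) Suppose that the conditions of Theorem \ref{T:main} hold, and that $\int m_2(\cdot,0)>0$ for the limiting triple. Then, for every $x\ne0$,
$$
\lim_{n\to\infty}\gamma_n^2\log\frac{P_n(x)}{\delta_n}=-I(x),\qquad\lim_{n\to\infty}\Sigma_n(x)=\frac{|x|}{\sqrt{2I(x)}} .
$$
(ii) There are positive constants $C$ and $\gamma_0$, depending only on $A$ and $\rho$, with the following property. In the setting of Theorem \ref{T:bounds}, let $\gamma\le\gamma_0$ and $\fe=\gamma^2\log(1/\gamma)+\gamma\delta$. If $\mathcal P$ is any of the numbers $P(x)/\delta$, $P_{\rm bin}(x)$, $P_{\rm in}(x)$, then
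$$
|\gamma^2\log\mathcal P+I(x)|\le C\fe .
$$
If moreover $x^2\ge C\fe$, then
$$
\left|\Sigma(x)-\frac{|x|}{\sqrt{2I(x)}}\right|\le\frac{C\fe}{x^2}.
$$
\end{theorem}

The following lemma takes the place of the usual moment assumption.

\begin{lemma}\label{L:transfer}
Let Assumption G hold, and let $M>0$ and $0<|x|\le A$. Put $\epsilon=\gamma^2+\gamma\delta$ and $\pi(y)=\PP(\pm N_1\ge y)$, where $\pm$ is the sign of $x$. Then
$$
\gamma e^{-C\epsilon/\gamma^2}\big[\pi(|x|+C\epsilon)-e^{-M/\gamma^2}\big]\le\frac{P(x)}\delta\le\gamma^{-1}e^{C\epsilon/\gamma^2}\big[\pi(|x|-C\epsilon)+e^{-M/\gamma^2}\big].
$$
\end{lemma}

\emph{Proof.} By Lemma \ref{L:BD}(iii), there is a constant $R$ such that $D=\{V_1\ge R\}$ has probability at most $e^{-2M/\gamma^2}$. By \eqref{E:Y},
\begin{equation}\label{E:close}
\max_t|Y_t-N_t|\le R\gamma\delta/2\quad\text{outside }D .
\end{equation}
If $\pm Y_1\ge|x|+\gamma^2$, then the payoff is at least $\gamma\delta e^{-|\kappa|-\gamma\delta}$. Since $|\kappa|+\gamma\delta\le C\epsilon/\gamma^2$, the lower bound follows.

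For the upper bound, let $\fs=\inf\{t:V_t\ge R\}\wedge1$. For $q\ge2$, the norms of $\log S_\fs$ and $S_\fs$ in $L^{2q}(\PP)$ are at most $C\delta\sqrt q$ and $e^{q\delta^2R}$, respectively. Since $|s-1|\le(1+s)|\log s|$, we get
\begin{equation}\label{E:Sq}
\|S_\fs-1\|_{L^q(\PP)}\le C\delta\sqrt q\,e^{q\delta^2R}.
\end{equation}
The payoff is at most $|S_1-1|=S_1-1+2(1-S_1)^+$. The process $S$ is a supermartingale, and $D\in\mathcal F_\fs$. Thus the contribution of $D$ to the price is at most
$$
\E[(S_\fs-1)\one_D]+2\E[|\log S_1|\one_D]\le C\delta\,\PP(D)^{1/2}\le C\delta e^{-M/\gamma^2}.
$$
Here we used \eqref{E:Sq} and the bound $\E V_1^2\le C$, which follows from Assumption G.

Outside $D$ we have $S_1=S_\fs$. By \eqref{E:close} and H\"older's inequality, the rest of the price is at most $\|S_\fs-1\|_{L^q(\PP)}\,\pi^{1-1/q}$, where $\pi=\pi(|x|-C\epsilon)$. Take $q=2+1/\epsilon$. Then $\sqrt q\le C/\gamma$, $q\delta^2\le C\epsilon/\gamma^2$, and $\pi^{1-1/q}\le(\pi+e^{-M/\gamma^2})e^{M\epsilon/\gamma^2}$. Constant factors are absorbed in the exponential because $\epsilon\ge\gamma^2$. Lemma \ref{L:transfer} is proved.

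\medskip
\emph{Proof of Theorem \ref{T:prices}.} (i) On $\R\setminus\{0\}$, the function $I$ is finite and upper semicontinuous by \eqref{E:F}. It is a good rate function by the contraction principle, and hence it is continuous there. It is positive there because the infimum over $(h,l)$ is attained (see Subsection \ref{SS:ldp}). It is nondecreasing in $|x|$ on each half-line, because $h$ and $l$ can be set to zero once $g_{h,l}$ reaches a given level.

Theorem \ref{T:main} now gives $\gamma_n^2\log\PP(\pm N^n_1\ge y)\to-I(\pm y)$ for $y>0$. The first limit follows from Lemma \ref{L:transfer} with $M>I(x)$. It applies also to a constant volatility function $s>0$, whose rate function is $x^2/(2s^2)$. The Black--Scholes price increases with $s$, and the second limit follows.

(ii) By Lemma \ref{L:F}, the function $I$ is Lipschitz on $[-A-1,A+1]$, and $x^2/C\le I(x)\le Cx^2$ there. Choose a constant $M$ that exceeds the resulting upper bound for $I$ by one. For $\gamma\le\gamma_0$, the shifts $C\epsilon$ in Lemma \ref{L:transfer} are at most one. The price estimates then follow from Theorem \ref{T:bounds} with $A+1$ in place of $A$, together with Lemma \ref{L:transfer} and \eqref{E:close}. If $|x|\le C\epsilon$, we bound the probability in the upper estimate by one and use $I(x)\le C\epsilon$.

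The number $s_*=|x|/\sqrt{2I(x)}$ lies in $[1/C,C]$. So the price estimate holds uniformly for the constant volatilities $s\in[s_*/2,2s_*]$. For $s=s_*(1\pm C_1\fe/x^2)$ in this interval, the rate $x^2/(2s^2)$ differs from $I(x)$ by at least $C_1\fe/C$. If $C_1$ is large, the two corresponding prices enclose $P(x)$. This proves Theorem \ref{T:prices}.

\medskip
The next two corollaries follow by inserting the normalizations of Section \ref{S:super} into Theorem \ref{T:prices}. In case (a) we have $\delta/\gamma\to0$, so that $\fe\sim\gamma^2\log(1/\gamma)$.

\begin{corollary}\label{C:super}
Let $x\ne0$ and $T\to0$.

(i) Under the conditions of Theorem \ref{T:super}, if $\sigma(0,0)>0$, then
$$
\sigma_{\rm imp}\Big(T,\frac{x\sqrt T}{\ell(T)}\Big)\to\frac{|x|}{\sqrt{2I_0(x)}},
$$
where $I_0$ is given by \eqref{E:I0}.

(ii) Suppose in addition that $\sigma$ satisfies Assumption S. Let $I_T$ be the rate function of the triple $(k_T,\eta(T\cdot)^2,\sigma(T\cdot,\cdot))$. Then each of the numbers $P(x)/\sqrt T$, $P_{\rm bin}(x)$, $P_{\rm in}(x)$ has the form
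$$
\ell(T)^{O(1)}\exp\{-I_T(x)/\ell(T)^2\}.
$$

(iii) Under the conditions of Theorem \ref{T:stein}, with $I$ the rate function of $(k_0,1,|\cdot|)$,
$$
\frac1{c\,\eta(T)}\,\sigma_{\rm imp}\Big(T,\frac{xc\,\eta(T)^2\sqrt T}{\ell(T)}\Big)\to\frac{|x|}{\sqrt{2I(x)}} .
$$
\end{corollary}

For logarithmic kernels, part (ii) determines the prices up to a power of $\log(1/T)$.

\begin{remark}
For $\rho=0$, the limit in part (iii) is explicit. Let $\mu$ be the norm of $K_0$ on $L^2$. Then $I(x)=\min_{a\ge0}\big[\frac a2+\frac{x^2}{2(1+\mu^2a)}\big]$. This equals $x^2/2$ for $|x|\le1/\mu$, and $|x|/\mu-1/(2\mu^2)$ otherwise. Thus the limiting smile is exactly flat on an interval around the money.
\end{remark}

\begin{corollary}\label{C:berg}
In the rough Bergomi model, put $\gamma=c\sqrt{2H}T^H$. Let $I_{H,T}$ be given by \eqref{E:F} and \eqref{E:berg}, with $k(s)=s^{H-1/2}$. Then, as $\gamma\to0$,
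$$
\sigma_{\rm imp}\Big(T,\frac{x\sigma_0\sqrt T}\gamma\Big)=\frac{\sigma_0|x|}{\sqrt{2I_{H,T}(x)}}+O\Big(\gamma^2\log\frac1\gamma+\gamma\sqrt T\Big),
$$
uniformly in $H\in(0,\frac12]$, $T\in(0,1]$, and $x$ in compact subsets of $\R\setminus\{0\}$. If $H\to0$ and $T^{2H}\to a\in[0,1]$, then the left-hand side converges to
$$
\frac{\sigma_0|x|}{\sqrt{2J_{\varrho}(x)}},\qquad\varrho=\rho\,e^{-c^2a/2}.
$$
\end{corollary}

By Proposition \ref{P:J}, the last smile has slope $\frac43\sigma_0\varrho$ at $x=0$. So for $\rho\ne0$ it does depend on $a$. A fixed maturity corresponds to $a=1$, whereas putting $H=0$ in the Forde--Zhang rate function corresponds to $a=0$.

\begin{remark}\label{R:noise}
The small-noise model of \cite{G}, with zero drift and horizon one, is the normalized model with $\gamma=\delta=\sqrt\varepsilon$ and $k=\tau$. Every nonnegative nonincreasing $\tau\in L^2$ is allowed, since $\tau(s)\le\|\tau\|s^{-1/2}$. Under Assumption S, Taylor's formula gives $|m_j-\sigma^j|\le C\varepsilon e^{C|y|}$. Hence $I(x)$ differs by $O(\varepsilon)$ from the rate function $I^0(x)$ of $(\tau,0,\sigma)$, which is the one in \cite{G}. By Theorem \ref{T:prices}(ii), the out-of-the-money call, put, binary, and binary knock-in prices are all $\varepsilon^{O(1)}e^{-I^0(x)/\varepsilon}$. For these options there is no further exponential factor in the small-noise regime.
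\end{remark}

\section{Proofs of Theorems \ref{T:main} and \ref{T:bounds}}\label{S:proof}
The first three subsections contain the tools. Theorem \ref{T:main} is proved in Subsection \ref{SS:ldp}, and Theorem \ref{T:bounds} in Subsections \ref{SS:lower} and \ref{SS:upper}.

\subsection{Estimates for the Volterra Operators}
Fix an orthonormal basis $(e_j)$ of $L^2$. Let $\Pi_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$.

\begin{lemma}\label{L:K}
The following statements hold uniformly in $k\in\cK$.

(i) The operators $K$ and $K^*$ are bounded from $L^{q_1}$ to $L^{q_2}$ if $1/q_1-1/q_2<1/2$.

(ii) If $\alpha<A^{-2}$ and $\|h\|\le1$, then $\int e^{\alpha(Kh)^2}\le C$.

(iii) The operator $K$ is compact on $L^2$, and $\alpha_n:=\sup_{k\in\cK}\|K(1-\Pi_n)\|_{L^2\to L^8}\to0$.
\end{lemma}

\emph{Proof.} The set $\cK$ is bounded in $L^q$ for every $q<2$, so (i) is Young's inequality.

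For (ii) we use Hedberg's argument \cite{He}. Extend $h$ by zero, and put $h^*(t)=\sup_{r>0}r^{-1}\int_0^r|h(t-s)|ds$. Splitting the integral at $s=\epsilon\in(0,1]$, we get
$$
A^{-1}|Kh(t)|\le\int_0^1s^{-1/2}|h(t-s)|ds\le2\sqrt\epsilon\,h^*(t)+\sqrt{\log(1/\epsilon)} .
$$
The choice $\epsilon=(1+h^*(t)^2)^{-1}$ gives $e^{\alpha(Kh)^2}\le C(1+(h^*)^2)$. Now (ii) follows from the Hardy--Littlewood maximal inequality.

The norm of $K$ on $L^2$ is at most $\|k\|_1$. Hence $K$ is the norm limit of the Hilbert--Schmidt operators with kernels $k\wedge j$, and so it is compact. Therefore $\|K(1-\Pi_n)\|_{L^2\to L^2}\to0$ for each $k$. By Helly's theorem and dominated convergence, $\cK$ is compact in $L^1$, so this convergence is uniform. Interpolation with the bound from $L^2$ to $L^{16}$ in (i) gives (iii). Lemma \ref{L:K} is proved.

\medskip
Assumption G and part (ii) imply that, for all $q,M<\infty$ and all Borel functions $z$,
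\begin{equation}\label{E:mom}
\int\sigma(\cdot,z+Kv)^q\le C\int e^{z^2/(4A)}\qquad\text{whenever }\|v\|\le M .
\end{equation}
In every normalized model, $\E\int e^{Z^2/(4A)}\le\sqrt2$.

\subsection{Averaging Estimates}
For a random variable $\xi$ associated with a normalized model, we write $\xi=\cO(\gamma^j)$ if $\|\xi\|_{L^q(\PP)}\le C_q\gamma^j$ for every $q<\infty$. We call $\xi$ \emph{negligible} if $\xi=\cO(\gamma)$ and $|\E\xi|\le C\gamma^2$. Linear combinations of negligible variables with bounded deterministic coefficients are negligible, and so is every $\cO(\gamma^2)$.

Let $h$ be deterministic with $\|h\|\le C$, and let $u=Kh$. For a function $f(t,y)$, put
$$
\Delta f(t)=f(t,u(t)+Z_t)-\E f(t,u(t)+Z_t).
$$

\begin{lemma}\label{L:av}
Let $f$ and $\tilde f$ be Borel functions that are continuously differentiable in $y$ and bounded, together with their derivatives, by $Ce^{C|y|}$. Let $\psi$ be deterministic with $\|\psi\|\le C$. Then:

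(i) $\langle\psi,\Delta f\rangle$ is negligible;

(ii) $\|K\Delta f\|_8=\cO(\gamma)$ and $\|K^*(\psi\Delta f)\|=\cO(\gamma)$;

(iii) $\langle K\Delta f,\psi\Delta\tilde f\rangle$ is negligible.
\end{lemma}

\emph{Proof.} By Lemma \ref{L:K}(ii), the $L^q$-norms of $f(\cdot,u+Z)$ and $f'(\cdot,u+Z)$ are $\cO(1)$ for every $q<\infty$. For a deterministic $\phi\in L^{3/2}$, the Malliavin derivative of $\int\phi\,\Delta f$ is $\gamma K^*(\phi f'(\cdot,u+Z))$. Since $K^*$ maps $L^{4/3}$ to $L^2$, its norm is at most $C\gamma\|\phi\|_{3/2}\|f'(\cdot,u+Z)\|_{12}$. The Gaussian Poincar\'e inequality states that $\E(\xi-\E\xi)^q\le(q-1)^{q/2}\E\|D\xi\|^q$ for even $q$ (see \cite{NPR}). It gives
\begin{equation}\label{E:poin}
\Big\|\int\phi\,\Delta f\Big\|_{L^q(\PP)}\le C_q\gamma\|\phi\|_{3/2}.
\end{equation}
This proves (i).

For (ii), extend $k$ by zero and apply \eqref{E:poin} to $\phi_t=k(t-\cdot)$ and to $\phi_t=k(\cdot-t)\psi$. In the first case, $\|\phi_t\|_{3/2}\le C$. In the second case, $\int\|\phi_t\|_{3/2}^2dt\le\|k\|_{3/2}^2\|\psi\|^2$ by Young's inequality. Minkowski's inequality now gives (ii).

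The variable in (iii) is bounded by $\|K\Delta f\|_8\|\psi\|\|\Delta\tilde f\|_{8/3}=\cO(\gamma)$. It remains to estimate its mean. For $s<t$,
$$
0\le\E Z_sZ_t\le A^2\gamma^2\int_0^1r^{-1/2}(r+t-s)^{-1/2}dr\le4A^2\gamma^2(t-s)^{-1/4}.
$$
By the Hermite expansion, the correlation between a function of $Z_s$ and a function of $Z_t$ is at most that of $Z_s$ and $Z_t$ in absolute value. Together with the one-dimensional Poincar\'e inequality, this yields
$$
|\E\,\Delta f(s)\Delta\tilde f(t)|\le Ce^{C|u(s)|+C|u(t)|}\,\E Z_sZ_t .
$$
So the absolute value of the mean in (iii) is at most
$$
C\gamma^2\int_0^1|\psi(t)|e^{C|u(t)|}\int_0^t(t-s)^{-3/4}e^{C|u(s)|}ds\,dt\le C\gamma^2,
$$
by H\"older's inequality and Lemma \ref{L:K}(ii). Lemma \ref{L:av} is proved.

\subsection{The Variational Formula}
A control is a progressively measurable pair $\theta=(v,w)$ whose energy $\cE(\theta)=\frac12\|v\|^2+\frac12\|w\|^2$ has finite mean. Let $\cU_M$ be the set of controls with $\cE(\theta)\le M$ everywhere. For a Borel functional $\Phi$ of $(B,W)$, let $\Phi^\theta$ be its value at
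$$
\Big(B+\gamma^{-1}\int_0^\cdot v\,ds,\ W+\gamma^{-1}\int_0^\cdot w\,ds\Big).
$$
For an event $D$, define $D^\theta$ by $\one_{D^\theta}=(\one_D)^\theta$. The Bou\'e--Dupuis formula \cite{BD} states that, for bounded $\Phi$,
\begin{equation}\label{E:BD}
-\gamma^2\log\E e^{-\Phi/\gamma^2}=\inf_\theta\E[\Phi^\theta+\cE(\theta)].
\end{equation}
By truncation, the inequality $\le$ holds for all $\Phi\ge0$.

If $\theta\in\cU_M$, then by Girsanov's theorem the shifted pair is a Brownian motion under an equivalent measure. Consequently, with $\sigma^v=\sigma(\cdot,Z+Kv)$, we have $V_1^\theta=\int(\sigma^v)^2$ and
\begin{equation}\label{E:shift}
N_t^\theta=\gamma\int_0^t\sigma^v(\bar\rho\,dW+\rho\,dB)+\int_0^t\sigma^v(\bar\rho w+\rho v)\,ds .
\end{equation}
By \eqref{E:mom} and the Burkholder--Davis--Gundy inequality, the first term is a martingale whose supremum norm is $\cO(\gamma)$.

\begin{lemma}\label{L:BD}
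Let Assumption G hold, let $M>0$, and let $D$ be an event.

(i) We have $-\gamma^2\log\PP(D)\ge\inf_{\theta\in\cU_M}\E[\cE(\theta)\one_{D^\theta}+M(1-\one_{D^\theta})]$.

(ii) If $\PP(D)>e^{-a/\gamma^2}$ and $a<M$, then $\PP(D^\theta)\ge1-a/M$ for some $\theta\in\cU_M$.

(iii) There is a constant $R$ such that $\PP(V_1\ge R)\le e^{-M/\gamma^2}$.
\end{lemma}

\emph{Proof.} Apply \eqref{E:BD} to $\Phi=M(1-\one_D)$, and note that $\PP(D)\le\E e^{-\Phi/\gamma^2}$. Given a control $\theta$, switch it off when its accumulated energy reaches $M$, and call the result $\tilde\theta$. Where $\cE(\theta)\le M$, the two shifted paths coincide. Elsewhere, $\Phi^\theta+\cE(\theta)\ge M$. In both cases, $\Phi^\theta+\cE(\theta)$ is at least the integrand in (i) for $\tilde\theta$. This proves (i), and (ii) follows.

By \eqref{E:mom}, $\E V_1^\theta\le C$ on $\cU_{2M}$. So $\PP(V_1^\theta\ge R)<\frac12$ on $\cU_{2M}$ if $R>2C$. Part (ii), with $(M,2M)$ in place of $(a,M)$, gives (iii). Lemma \ref{L:BD} is proved.

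\medskip
We will use the following inequality for real numbers $v,w,p,\lambda,s$:
\begin{equation}\label{E:square}
\frac{v^2+w^2}2\ge\frac{(v-p-\lambda\rho s)^2}2+pv+\lambda s(\bar\rho w+\rho v)-\Big(\frac{p^2}2+\lambda\rho ps+\frac{\lambda^2s^2}2\Big).
\end{equation}
The difference of the two sides is $\frac12(w-\lambda\bar\rho s)^2$.

\subsection{Proof of Theorem \ref{T:main}}\label{SS:ldp}
In this subsection, $m_j$ and $\sd$ refer to the limiting triple. These functions are continuous in $y$ and obey bounds of the type in Assumption G.

Suppose that $(h_n,l_n)\to(h,l)$ weakly in $L^2\times L^2$. By Lemma \ref{L:K}, $Kh_n\to Kh$ in $L^2$, and then $m_1(\cdot,Kh_n)$ and $\sqrt{\sd(\cdot,Kh_n)}$ converge in every $L^q$, $q<\infty$. Hence $\dot g_{h_n,l_n}\to\dot g_{h,l}$ weakly in $L^{3/2}$, and $g_{h_n,l_n}\to g_{h,l}$ uniformly. So the infima in Definition \ref{D:rate} are attained when they are finite, and the level sets of $Q$ are compact.

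By \eqref{E:Y} and Lemma \ref{L:BD}(iii), $Y^n$ and $N^n$ are exponentially equivalent. It therefore suffices to treat $N^n$ (see \cite{DZ}, Theorem 4.2.13). The next lemma reduces the problem to a single sample point.

\begin{lemma}\label{L:select}
Let $\theta_n=(v_n,w_n)\in\cU_M$, put $s_n=\sigma_n(\cdot,Z^n+K_nv_n)$, and let $D_n$ be events with $\limsup\PP(D_n)>0$. Then there are a sample point $\omega$ and a subsequence along which $\omega\in D_n$ and the following statements hold at $\omega$.

(a) The martingale term in \eqref{E:shift} tends to zero uniformly.

(b) For every $\phi\in L^2$ and $j=1,2$, we have $\sigma(\cdot,Z^n+K\phi)^j\to m_j(\cdot,K\phi)$ weakly in $L^2$.

(c) The sequence $v_n$ has a weak limit $h$ in $L^2$. In every $L^q$, $q<\infty$, the sequence $s_n$ is bounded and $s_n-\sigma(\cdot,Z^n+Kh)\to0$.
\end{lemma}

\emph{Proof.} Pass to a subsequence with $\PP(D_n)\ge2a>0$. Since $\gamma_n^2\int_t^1k_n^2\le A^2\gamma_n^2\log(1/t)$, the variance of $Z^n_t$ tends to $\nu$ for every $t>0$. By Lemma \ref{L:av}(i), for $\psi\in L^2$ and $f\in C^1_c(\R)$,
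\begin{equation}\label{E:young}
\int\psi f(Z^n)\to\E f(\sqrt\nu\,\fn)\int\psi
\end{equation}
in probability. The convergence in (a) also holds in probability. Along a further subsequence, almost surely, (a) holds and \eqref{E:young} holds for countable dense families of $\psi$ and $f$, and hence for all of them.

For large $R$, the events $D_n\cap\{\int e^{(Z^n)^2/(4A)}\le R\}$ have probability at least $a$. So, with probability at least $a$, infinitely many of them occur. Choose such an $\omega$ in the almost sure event above. Keep only the corresponding indices, and then a subsequence along which $v_n(\omega)$ converges weakly.

By \eqref{E:young}, the functions $Z^n(\omega)$ generate the Young measure $N(0,\nu)$. We use the fundamental theorem on Young measures \cite{Ba}: if $f(t,y)$ is measurable in $t$ and continuous in $y$, and $f(\cdot,Z^n)$ is uniformly integrable, then $f(\cdot,Z^n)\to\E f(\cdot,\sqrt\nu\,\fn)$ weakly in $L^1$. Together with \eqref{E:mom}, this gives (b).

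Finally, $K_nv_n\to Kh$ in $L^2$, because $\|k_n-k\|_1\to0$ and $K$ is compact. Since $Z^n(\omega)$ is bounded in $L^2$, the local uniform convergence of $\sigma_n$ shows that the difference in (c) tends to zero in measure. By \eqref{E:mom}, both of its terms are bounded in every $L^q$. This gives (c) and proves Lemma \ref{L:select}.

\medskip
\emph{The upper bound.} Let $\mathcal A$ be closed, and suppose that $\limsup\gamma_n^2\log\PP(N^n\in\mathcal A)>-M$. We must find $g\in\mathcal A$ with $Q(g)\le M$.

By Lemma \ref{L:BD}(ii), there are $\theta_n\in\cU_M$ for which the events $D_n=\{(N^n)^{\theta_n}\in\mathcal A\}$ satisfy the condition of Lemma \ref{L:select}. We work at the point $\omega$ given by that lemma. The functions $s_n(\bar\rho w_n+\rho v_n)$ are bounded in $L^{3/2}$. Along a subsequence they converge weakly to a function $\dot g$, and $(N^n)^{\theta_n}$ converges uniformly to its primitive $g$. Thus $g\in\mathcal A$.

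Evaluate $m_j$ and $\sd$ at $(t,Kh(t))$. Let $\lambda$ be a bounded Borel function, and put $p=h-\lambda\rho m_1$. Drop the first term on the right-hand side of \eqref{E:square}, integrate, and pass to the limit using (b) and (c). We get
$$
M\ge\int\Big[ph+\lambda\dot g-\frac{p^2}2-\lambda\rho pm_1-\frac{\lambda^2m_2}2\Big]
=\frac12\|h\|^2+\int\Big[\lambda(\dot g-\rho m_1h)-\frac{\lambda^2\sd}2\Big].
$$
Since $\lambda$ is arbitrary, $\dot g=\rho m_1h$ almost everywhere on $\{\sd=0\}$. So we can write $\dot g-\rho m_1h=\sqrt{\sd}\,l$ with $l=0$ on that set. Take $\lambda=l/\sqrt{\sd}$ where $0<|l|\le j\sqrt{\sd}$, and $\lambda=0$ elsewhere. Letting $j\to\infty$, we obtain $\frac12\|h\|^2+\frac12\|l\|^2\le M$. Hence $Q(g)\le M$.

\medskip
\emph{The lower bound.} Let $\mathcal A$ be open, let $g=g_{h,l}\in\mathcal A$, and let $M>\frac12\|h\|^2+\frac12\|l\|^2$. Again, $m_j$ and $\sd$ are evaluated at $(t,Kh(t))$. Replacing $l$ by $l\one_{\{|l|\le j\sqrt{\sd}\}}$ with large $j$, we may assume that $l=\lambda\sqrt{\sd}$ with $\lambda$ bounded. Put
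$$
p=h-\lambda\rho m_1,\qquad\tilde s_n=\sigma(\cdot,Z^n+Kh),\qquad\tilde\theta_n=(p+\lambda\rho\tilde s_n,\ \lambda\bar\rho\tilde s_n).
$$
Let $\theta_n\in\cU_M$ be the control $\tilde\theta_n$, switched off when its energy reaches $M$.

We claim that the events $D_n=\{(N^n)^{\theta_n}\notin\mathcal A\}$ have probability tending to zero. If not, apply Lemma \ref{L:select}. At the resulting point $\omega$, part (b) gives
$$
\cE(\tilde\theta_n)\to\int\Big[\frac{p^2}2+\lambda\rho pm_1+\frac{\lambda^2m_2}2\Big]=\frac12\|h\|^2+\frac12\|l\|^2<M .
$$
So $\theta_n=\tilde\theta_n$ for large $n$, and $v_n\to h$ weakly. By (b) and (c),
$$
s_n(\bar\rho w_n+\rho v_n)=s_n(\rho p+\lambda\tilde s_n)\to\rho pm_1+\lambda m_2=\dot g
$$
weakly in $L^{3/2}$. Hence $(N^n)^{\theta_n}(\omega)\to g$ uniformly, which contradicts $\omega\in D_n$.

Now \eqref{E:BD} with $\Phi=2M\one_{\{N^n\notin\mathcal A\}}$ gives
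$$
\liminf_{n\to\infty}\gamma_n^2\log\big(\PP(N^n\in\mathcal A)+e^{-2M/\gamma_n^2}\big)\ge-M .
$$
The second term under the logarithm is too small to matter, and the lower bound follows. Theorem \ref{T:main} is proved.

\subsection{The Lower Estimate in Theorem \ref{T:bounds}}\label{SS:lower}
From now on, Assumption S holds, and $m_j(t,y)=\E\,\sigma(t,y+Z_t)^j$.

\begin{lemma}\label{L:F}
Let $|x|\le A$. On bounded subsets of $L^2$, we have $\int\sd(\cdot,Kh)\ge1/C$ and $F(x,h)\le C$. The function $F(x,\cdot)$ attains its minimum on every closed affine subspace of $L^2$. Moreover, $x^2/C\le I(x)\le Cx^2$, and $I$ is Lipschitz on $[-A,A]$ with constant $C$.
\end{lemma}

\emph{Proof.} We have $\sd(t,y)\ge e^{-2A|y|}/C$ and $m_j(t,y)\le Ce^{2A|y|}$. The first statement follows from Jensen's inequality and Lemma \ref{L:K}. As at the beginning of Subsection \ref{SS:ldp}, the second term of $F$ is weakly continuous on bounded sets, so minima are attained.

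Next, $I(x)\le F(x,0)\le Cx^2$. Hence minimizers lie in a fixed ball. On this ball $|\partial_xF|\le C$, which gives the Lipschitz property. At a minimizer, $|x|\le|\int m_1h|+(2I(x)\int\sd)^{1/2}\le C\sqrt{I(x)}$. Lemma \ref{L:F} is proved.

\medskip
Changing the signs of $x$, $\rho$, and $W$ if necessary, we may assume that $x>0$. Given a deterministic $h$ with $\|h\|\le C$, put $u=Kh$, evaluate $m_j$, $m_j'$, and $\sd$ at $(t,u(t))$, and set
\begin{equation}\label{E:lam}
\lambda=\frac{x-\rho\int m_1h}{\int\sd},\qquad p=h-\lambda\rho m_1 .
\end{equation}
Then $|\lambda|+\|p\|\le C$, and direct substitution gives
\begin{align}
x&=\rho\langle p,m_1\rangle+\lambda\int m_2,\label{E:x}\\
F(x,h)&=\frac{\|h\|^2}2+\frac{\lambda^2}2\int\sd=\lambda x+\langle p,h\rangle-\int\Big[\frac{p^2}2+\lambda\rho pm_1+\frac{\lambda^2m_2}2\Big].\label{E:val}
\end{align}
The G\^ateaux gradient of $F(x,\cdot)$ at $h$ is $h-\lambda\rho m_1-K^*(\lambda\rho m_1'h+\frac12\lambda^2\sd')$. Since $\sd'=m_2'-2\rho^2m_1m_1'$, it can be written as
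\begin{equation}\label{E:grad}
\nabla F=p-K^*\Big(\lambda\rho pm_1'+\frac{\lambda^2m_2'}2\Big),\qquad\|\nabla F\|\le C .
\end{equation}

For a control with $\|v\|\le C$, put $U=K(v-h)$ and $\Gamma=\exp\{2A(|Z|+|u|+|U|)\}$. For $f=\sigma$ and $f=\sigma^2$, Taylor's formula gives
\begin{equation}\label{E:taylor}
\begin{gathered}
|f(\cdot,Z+Kv)-f(\cdot,u+Z)|\le C\Gamma|U|,\\
|f(\cdot,Z+Kv)-f(\cdot,u+Z)-Uf'(\cdot,u+Z)|\le C\Gamma U^2 .
\end{gathered}
\end{equation}
By Lemma \ref{L:K}(ii) and H\"older's inequality, for every $\psi\in L^2$,
\begin{equation}\label{E:Gamma}
\|\Gamma\|_4\le C\|e^{2A|Z|}\|_8=\cO(1),\qquad\int|\psi|\Gamma U^2\le\|\psi\|\,\|\Gamma\|_4\|U\|_8^2 .
\end{equation}

We now prove the lower estimate. Let $h$ minimize $F(x,\cdot)$. Put
$$
L=\gamma\int_0^1\sigma(t,Z_t)\,dB_t,\qquad\Psi(a,b)=\frac{(x-\rho a)^2}{2\bar\rho^2b}.
$$
Given $B$, the variable $N_1$ is normal with mean $\rho L$ and variance $\gamma^2\bar\rho^2V_1$. For all real $z$ we have $\PP(\fn\ge z)\ge e^{-z^2/2}/(C(1+|z|))$. So \eqref{E:BD} gives, for every control $\theta$ of bounded energy,
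\begin{equation}\label{E:low}
-\gamma^2\log\PP(N_1\ge x)\le\E\Big[\cE(\theta)+\Psi^\theta+\gamma^2\log\big(C+C\gamma^{-1}\sqrt{\Psi^\theta}\big)\Big],
\end{equation}
where $\Psi^\theta=\Psi(L^\theta,V_1^\theta)$.

Choose $w=0$ and $v=h+\lambda\rho\,\Delta\sigma\,\one_{[0,\fs]}$. Here $\fs$ is the first time at which $\int_0^t(\Delta\sigma)^2ds$ reaches $4\int m_2+2$, and $\fs=1$ if there is no such time. Then $\|v\|\le C$. Since
$$
\int(\Delta\sigma)^2\le4\int m_2+2\int\Delta(\sigma^2),
$$
Lemma \ref{L:av}(i) gives $\PP(\fs<1)\le C_q\gamma^q$ for every $q$. Hence any $\cO(1)$ variable supported on $\{\fs<1\}$ is $\cO(\gamma^2)$, and we may ignore this event. In particular,
\begin{equation}\label{E:cost}
\E\,\cE(\theta)=\frac{\|h\|^2}2+\frac{\lambda^2\rho^2}2\int(m_2-m_1^2)+O(\gamma^2).
\end{equation}

On $\{\fs=1\}$ we have $v=p+\lambda\rho\sigma(\cdot,u+Z)$ and $U=\lambda\rho K\Delta\sigma$. Expand $\int(\sigma^v)^2$ and $\int\sigma^vv$ by \eqref{E:taylor}. The remainders are $\cO(\gamma^2)$, by \eqref{E:Gamma} and Lemma \ref{L:av}(ii). The terms of order zero differ from their means by negligible variables, by Lemma \ref{L:av}(i). The terms of order one are bounded multiples of
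$$
\int(K\Delta\sigma)\,\psi f(\cdot,u+Z)=\big\langle\Delta\sigma,K^*(\psi\,\E f(\cdot,u+Z))\big\rangle+\langle K\Delta\sigma,\psi\Delta f\rangle,
$$
with $(\psi,f)=(p,\sigma')$ or $(1,\sigma\sigma')$. They are negligible by Lemma \ref{L:av}(i) and (iii). The term $\gamma\int_0^1\sigma^vdB$ is negligible too. Therefore $L^\theta-a$ and $V_1^\theta-b$ are negligible, where
$$
a=\langle p,m_1\rangle+\lambda\rho\int m_2,\qquad b=\int m_2 .
$$

By Jensen's inequality, $1/V_1^\theta\le\int(\sigma^v)^{-2}\le C\int\Gamma=\cO(1)$. So the second derivatives of $\Psi$ are $\cO(1)$ uniformly on the segment from $(a,b)$ to $(L^\theta,V_1^\theta)$. Taylor's formula and \eqref{E:x} give
$$
\E\Psi^\theta=\Psi(a,b)+O(\gamma^2)=\frac{\lambda^2\bar\rho^2}2\int m_2+O(\gamma^2).
$$
Adding \eqref{E:cost} and using \eqref{E:val}, we obtain $\E[\cE(\theta)+\Psi^\theta]=I(x)+O(\gamma^2)$. By Jensen's inequality, the last term in \eqref{E:low} contributes at most $\gamma^2\log(C/\gamma)$. Hence
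$$
\PP(N_1\ge x)\ge C^{-1}\gamma\,e^{-I(x)/\gamma^2}.
$$
Since $\gamma\le\frac12$, this proves the lower estimate.

\subsection{The Upper Estimate in Theorem \ref{T:bounds}}\label{SS:upper}
Let $\Pi=\Pi_n$, where $n$ will be chosen in Step 4 and will depend only on $A$ and $\rho$. Until that choice is made, the constants $C$ do not depend on $n$.

\medskip
\emph{Step 1: Covering.} Let $\ft$ be the first time at which $N$ hits $x$, with $\ft=1$ if there is no such time. Put
$$
\Lambda=\gamma\sum_{j\le n}e_j\int_0^{\ft}e_j\,dB .
$$
For a unit vector $e$ in the range of $\Pi$, the exponential martingale inequality gives $\PP(\langle e,\Lambda\rangle\ge R/2)\le e^{-R^2/(8\gamma^2)}$. Choose a constant $R\ge1$ with $R^2/8\ge I(x)$. A $\frac12$-net of the unit sphere then shows that
$$
\PP(\|\Lambda\|>R)\le5^ne^{-I(x)/\gamma^2}.
$$
The ball of radius $R$ in the range of $\Pi$ is covered by at most $(3R/\gamma^2)^n$ balls of radius $\gamma^2$ whose centers $b$ satisfy $\|b\|\le R$. It is therefore enough to prove, for each such $b$, that
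\begin{equation}\label{E:cell}
-\gamma^2\log\PP(D)\ge I(x)-C_n\gamma^2,\qquad D=\{N_\ft=x,\ \|\Lambda-b\|\le\gamma^2\}.
\end{equation}

Let $h$ minimize $F(x,\cdot)$ subject to $\Pi h=b$, and write $F=F(x,h)$. Then $F\ge I(x)$, and $\frac12\|h\|^2\le F\le F(x,b)\le C$. Define $\lambda$ and $p$ by \eqref{E:lam}. By minimality, $\nabla F$ belongs to the range of $\Pi$.

\medskip
\emph{Step 2: The controlled event.} We will apply Lemma \ref{L:BD}(i) with $M=F+1$. Fix $\theta\in\cU_M$, and from now on write $\ft$ for the stopping time $\ft^\theta$. Let $(v,w)=\theta\one_{[0,\ft]}$. This truncation does not increase the energy, and it does not change $\sigma^v$ before time $\ft$. Put
$$
\xi_0=\gamma\int_0^\ft\sigma^v(\bar\rho\,dW+\rho\,dB),\qquad\zeta=\gamma\sum_{j\le n}e_j\int_0^\ft e_j\,dB .
$$
By \eqref{E:shift}, on the event $D^\theta$ we have
\begin{equation}\label{E:onD}
\int\sigma^v(\bar\rho w+\rho v)=x-\xi_0,\qquad\|\Pi(v-h)+\zeta\|\le\gamma^2 .
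\end{equation}
The variables $\xi_0$ and $\langle\nabla F,\zeta\rangle=\gamma\int_0^\ft\nabla F\,dB$ have mean zero and are negligible.

Apply Lemma \ref{L:av}(i) with $u=0$, $\psi=1$, and $f(y)=\cosh(16Ay)$. By Chebyshev's inequality and \eqref{E:Gamma}, there is an event $\Omega_0$ with $\PP(\Omega_0)\ge1-C\gamma^2$ on which $\|\Gamma\|_4\le C$.

\medskip
\emph{Step 3: A pathwise bound for the energy.} Put
$$
\cH(t,y)=\frac{p(t)^2}2+\lambda\rho\,p(t)\sigma(t,y)+\frac{\lambda^2\sigma(t,y)^2}2,\qquad r=v-p-\lambda\rho\sigma^v .
$$
By \eqref{E:square} and \eqref{E:onD}, on $D^\theta$,
$$
\cE(\theta)\ge\frac{\|r\|^2}2+\langle p,v\rangle+\lambda(x-\xi_0)-\int\cH(\cdot,Z+Kv).
$$
Expand the last integrand around $u+Z$ by \eqref{E:taylor}, and split $\cH(\cdot,u+Z)$ and $\cH'(\cdot,u+Z)$ into their means and their centered parts. The mean of the first is the integrand in \eqref{E:val}. The mean of the second satisfies $K^*\E\cH'(\cdot,u+Z)=p-\nabla F$, by \eqref{E:grad}. Hence, on $D^\theta\cap\Omega_0$,
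\begin{equation}\label{E:path}
\cE(\theta)\ge F+\frac{\|r\|^2}2+\langle\nabla F,v-h\rangle-\lambda\xi_0-\int\Delta\cH-\langle U,\Delta\cH'\rangle-C\|U\|_8^2 .
\end{equation}
Since $\nabla F=\Pi\nabla F$, it follows from \eqref{E:onD} that $\langle\nabla F,v-h\rangle\ge-\langle\nabla F,\zeta\rangle-C\gamma^2$.

We now remove the oscillating part of the control. Put
\begin{equation}\label{E:phi}
\varphi=v-h-\lambda\rho\,\Delta\sigma=r+\lambda\rho\big(\sigma^v-\sigma(\cdot,u+Z)\big),
\end{equation}
so that $U=K\varphi+\lambda\rho K\Delta\sigma$. Define
\begin{align*}
\xi&=-\langle\nabla F,\zeta\rangle-\lambda\xi_0-\int\Delta\cH-\lambda\rho\langle K\Delta\sigma,\Delta\cH'\rangle,\\
\Xi&=\gamma+\|\zeta\|+\|\Pi\Delta\sigma\|+\|K\Delta\sigma\|_8+\|K^*\Delta\cH'\| .
\end{align*}
We have $\Delta\cH=\lambda\rho p\,\Delta\sigma+\frac12\lambda^2\Delta(\sigma^2)$ and $\Delta\cH'=\lambda\rho p\,\Delta(\sigma')+\lambda^2\Delta(\sigma\sigma')$. So Lemma \ref{L:av} shows that
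\begin{equation}\label{E:neg}
\xi\text{ is negligible},\qquad\E\,\Xi^2\le Cn\gamma^2 .
\end{equation}
Inequality \eqref{E:path} now gives, on $D^\theta\cap\Omega_0$,
\begin{equation}\label{E:path2}
\cE(\theta)\ge F+\xi+\frac{\|r\|^2}2-\|\varphi\|\,\Xi-C\|U\|_8^2-C\gamma^2 .
\end{equation}

\medskip
\emph{Step 4: Choice of the dimension.} We remain on $D^\theta\cap\Omega_0$. By \eqref{E:phi} and \eqref{E:taylor},
$$
\|\varphi\|\le\|r\|+C\|U\|_8 .
$$
By \eqref{E:onD} and \eqref{E:phi}, $\|\Pi\varphi\|\le C\Xi$. Writing $U=K(1-\Pi)\varphi+K\Pi\varphi+\lambda\rho K\Delta\sigma$ and using Lemma \ref{L:K}, we get
$$
\|U\|_8\le\alpha_n\|\varphi\|+C\Xi .
$$
For large $n$, these two inequalities give $\|\varphi\|\le2\|r\|+C\Xi$ and $\|U\|_8\le2\alpha_n\|r\|+C\Xi$. Consequently,
$$
\|\varphi\|\,\Xi+C\|U\|_8^2+C\gamma^2\le\Big(\frac14+C\alpha_n^2\Big)\|r\|^2+C\Xi^2 .
$$
Fix $n$ so large that the coefficient of $\|r\|^2$ is at most $\frac12$. Then \eqref{E:path2} becomes
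\begin{equation}\label{E:path3}
\cE(\theta)\ge F+\xi-C\Xi^2\qquad\text{on }D^\theta\cap\Omega_0 .
\end{equation}

\medskip
\emph{Step 5: Conclusion.} Since $\xi-\xi^2\le1$, we have $F+\xi-\xi^2\le M$ everywhere. Together with \eqref{E:path3}, this shows that on the whole probability space
$$
\cE(\theta)\one_{D^\theta}+M(1-\one_{D^\theta})\ge F+\xi-\xi^2-C\Xi^2-M(1-\one_{\Omega_0}).
$$
By \eqref{E:neg} and the bound on $\PP(\Omega_0)$, the expectation of the right-hand side is at least $F-C\gamma^2$, uniformly in $\theta\in\cU_M$. Lemma \ref{L:BD}(i) gives \eqref{E:cell}. Summing over the centers $b$, we obtain
$$
\PP(N_t=x\text{ for some }t\le1)\le C\gamma^{-2n}e^{-I(x)/\gamma^2}.
$$
This is the upper estimate. The middle inequality in Theorem \ref{T:bounds} holds because $N$ is continuous, and Theorem \ref{T:bounds} is proved.

\end{document}
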